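\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\epsilon}

\title{Non-minimal coupling and spontaneous symmetry breaking on the brane:
exact phase diagram and an exponential hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a single brane in a bulk containing a scalar field with a quartic
potential and a curvature coupling $\xi\phi^2R$, keeping the full
backreaction. Provided that the coefficient of $R$ is positive wherever the
total bulk potential is non-positive, we prove that for every $\xi\neq0$
there is exactly one flat, regular, tachyon-free vacuum, up to the sign of
$\phi$. It breaks the symmetry if and only if the bare squared mass $\mu^2$
lies below an explicit value $\mu_c^2(\xi)$. The transition is continuous. It
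is of mean-field type for $\xi>-1/16$, has a $\xi$-dependent exponent for
$-1/8<\xi<-1/16$, and is exponential for $\xi\le-1/8$. The scale of breaking
is therefore not tied to the Planck scale. In five dimensions, for $\xi<-1/8$
and bulk curvature scale $k$, the ratio of the two scales behaves as
$\exp(-\pi k/\sqrt{\mu_c^2-\mu^2})$, with $\mu^2$ positive and of order $k^2$.
\end{abstract}

\section{Introduction}

A brane curves the space around it, and a bulk scalar field coupled to the
Ricci scalar feels this curvature as a mass, both in the bulk and on the
brane. The geometry can thus cause spontaneous symmetry breaking (SSB).
Bertolami and Carvalho \cite{BC} studied this mechanism by projecting the
field equations onto the brane. They found that the vacuum expectation value
(vev) which it generates is of the order of the Planck mass, and concluded that
it cannot account for the Standard Model scale. The matching conditions,
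however, fix only the first normal derivatives of the fields. To know which
vacua exist, and how large the vev is, one must also solve the bulk equations.

Parts of this problem have been treated before. The curvature-induced tachyon
on a fixed Randall--Sundrum background \cite{RS} was studied in
Refs.~\cite{FT,DLR} for two branes and in Refs.~\cite{FP1,FP2} for one. The
authors of Ref.~\cite{DLR} added a Gauss--Bonnet term in order to reach the
electroweak scale, and set aside masses below the Breitenlohner--Freedman (BF)
bound \cite{BF}. Farakos and Pasipoularides proposed that the single-brane
instability ends in a regular condensate concentrated on the brane \cite{FP1},
but their later numerical integration, at prescribed tensions, gave naked
singularities or growing warp factors \cite{FP2}. Exact solutions are known
for specially chosen potentials \cite{BDT}.

For minimally coupled fields it is known that a mass slightly below the BF
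bound produces an exponentially small scale \cite{KLSS}. Masses at or near the
bound have been applied to the hierarchy problem in models with an infrared
brane and boundary potentials \cite{Vecchi,PPS}. Mean-field, anomalous and
exponential critical laws also occur in holographic models with double-trace
deformations \cite{FHR,ILM}. The forms of the critical laws below are familiar
from these works.

In this paper we give a global solution of the backreacted problem for the
action of Ref.~\cite{BC}, with nothing added to it. We reduce the field
equations to a planar flow and prove that the linear instability threshold is
the exact boundary for the existence of broken vacua. This excludes a
first-order transition. We then show that exactly one vacuum is free of
tachyons when scalar and metric perturbations are coupled. Finally, we derive
the behaviour of the vev near the threshold for every $\xi\ne0$ and compare it
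with the Planck mass. The brane has any spacetime dimension $d\geq3$, except in
this last comparison. Two technical steps are given in the appendices.

\section{Backreacting Scalar Field with a Non-minimal Coupling}

We consider in $d+1$ dimensions the Lagrangian of Ref.~\cite{BC},
\begin{equation}
{\cal L}=\Big(\frac1{\kappa^2}+\xi\phi^2\Big)R-2\Lambda_{(5)}-2\sigma\delta(y)
-\frac12(\nabla\phi)^2-\frac{\mu^2}{2}\phi^2-\frac{\lambda}{4}\phi^4 ,
\end{equation}
with $\xi\neq0$, $\lambda>0$, $\mu^2$ of either sign and
$2\kappa^2\Lambda_{(5)}=-d(d-1)k^2$, $k>0$. The fields are $Z_2$-symmetric
about the brane, with $\phi$ even. We set $\kappa=1$ and define
\begin{gather}
x=\phi^2,\qquad F=1+\xi x,\qquad
U=-d(d-1)k^2+\tfrac12\mu^2x+\tfrac14\lambda x^2,\nonumber\\
a=-4d\xi,\qquad b=\xi(d-1+8d\xi),\qquad D=d-1+bx=(d-1)F+\frac{a^2x}{2d}.
\end{gather}
The squared mass of $\phi$ in the symmetric anti-de Sitter bulk is
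$m^2=\mu^2+2d(d+1)\xi k^2$. Let $x_U$ be the positive root of $U$. We assume
throughout that
\begin{equation}
F(x_U)>0 . \label{H}
\end{equation}
This is automatic for $\xi>0$. For $\xi<0$ it reads
$\lambda>4d(d-1)\xi^2k^2-2|\xi|\mu^2$, and it ensures that the Einstein-frame
potential is bounded below.

By a \emph{vacuum} we mean a solution
$\dd s^2=e^{2A(y)}\dd s^2_{\rm flat}+\dd y^2$, $\phi=\phi(y)$, which is smooth
and has $F>0$ for $y\ge0$, and which ends in an anti-de Sitter horizon. That
is, as $y\to\infty$, $A'$ tends to a negative constant, $\phi'$ tends to zero,
and $\phi$ tends to a value at which $F>0$. As usual for a flat brane, the
tension $\sigma$ is fixed by the solution. The matching conditions at $y=0^+$
are \cite{BC,FP2}
\begin{equation}
A'=-\frac{\sigma}{2D},\qquad \phi'=-a\phi A' . \label{match}
\end{equation}
We write $x_0=\phi(0)^2$ and identify vacua related by $\phi\to-\phi$. A vacuum
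is called \emph{stable} if it has no linear perturbation which decays into the
bulk and has a negative or complex squared mass along the brane.

\subsection{The bulk equations as a planar flow}\label{sec:flow}

We pass to the metric $\tilde g=F^{2/(d-1)}g$ and the field $\psi$ defined by
\begin{equation}
\psi_\phi=\frac{\sqrt D}{\sqrt{2d}\,(d-1)F},\qquad \psi|_{\phi=0}=0,
\end{equation}
where $\psi_\phi=\dd\psi/\dd\phi$, and similarly for other derivatives. The
bulk Lagrangian becomes $\tilde R-d(d-1)(\tilde\nabla\psi)^2-\V$, with
$\V=UF^{-n}$ and $n=(d+1)/(d-1)$. We write
$\dd\tilde s^2=e^{2B}\dd s^2_{\rm flat}+\dd\rho^2$, denote $\partial_\rho$ by a
dot and set $h=-\dot B$. The field equations are
\begin{equation}
h^2-\dot\psi^2=-\frac{\V}{d(d-1)},\qquad \dot h=d\,\dot\psi^2,\qquad
\ddot\psi-d\,h\dot\psi=\frac{\V_\psi}{2d(d-1)}, \label{bg}
\end{equation}
and the conditions (\ref{match}) become
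\begin{equation}
h=\frac{\sigma F^{-d/(d-1)}}{2(d-1)},\qquad \dot\psi=-\beta h,\qquad
\beta\equiv\frac{(\ln F)_\psi}{d-1}=-\frac{a\phi}{\sqrt{2dD}} . \label{matchE}
\end{equation}
Since $1-\beta^2=(d-1)F/D$, the first of Eqs.~(\ref{bg}) gives on the brane the
relation of Ref.~\cite{FP2},
\begin{equation}
\sigma^2=-\frac4d\,U(x_0)D(x_0). \label{tension}
\end{equation}

Every vacuum has $x<x_U$ everywhere. Indeed, $U<0$ at infinity, while $U\le0$
on the brane and wherever $\dot\psi=0$. If the maximum of $x$ were not below
$x_U$, it would therefore equal $x_U$, and $\dot\psi$ would vanish there. (On
the brane this follows from $\sigma=0$.) The last of Eqs.~(\ref{bg}) would then
make this point a strict minimum of $x$, which is a contradiction. Hence
$h>|\dot\psi|$ and $\sigma>0$.

We can thus use $t=B$ as a time, which runs from $-\infty$ at the horizon up to
the brane. In terms of $u=-\dot\psi/h\in(-1,1)$ and
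$J=\frac12(\ln|\V|)_\psi$, Eqs.~(\ref{bg}) give
\begin{gather}
\psi_t=u,\qquad u_t=-(1-u^2)(d\,u+J), \label{flow}\\
d(d-1)h^2(1-u^2)=|\V|,\qquad (\ln h)_t=-d\,u^2 . \label{energy}
\end{gather}
The vacua are exactly the orbits which start at a fixed point and are cut at a
point where $u=\beta$. The only constant one is $\phi=0$, with
$\sigma=2(d-1)k$. All others have $\phi\neq0$ and $u\ne0$ on the brane.

To find the fixed points, let $\ell=(\ln|\V|)_x=U_x/U-n\xi/F$. We have
$\ell(0)=-m^2/[2d(d-1)k^2]$ and $\ell\to-\infty$ as $x\to x_U$. At any zero of
$\ell$,
\begin{equation}
\ell_x=\frac{\lambda}{2U}-n(n-1)\frac{\xi^2}{F^2}<0 .
\end{equation}
Thus $|\V|$ increases up to a single maximum $x_*$ and then decreases, with
$x_*=0$ for $m^2\ge0$ and $x_*>0$ for $m^2<0$. By Eq.~(\ref{energy}), $|\V|$
stays strictly below its initial value along a non-constant orbit. Such an
orbit must therefore start at $x_*$, and never returns to it.

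For $m^2\neq0$ this fixed point is a hyperbolic saddle, since $J_\psi<0$ there.
For $m^2=0$ the eigenvalues are $0$ and $-d$, and $J\propto-\psi^3$ to leading
order. The point is then a topological saddle with outgoing separatrices
tangent to $u=0$ \cite{Perko}. Up to $\phi\to-\phi$, only two orbits remain,
both starting with $\phi>0$.
\begin{itemize}
\item The \emph{outward orbit} has $x>x_*$. It keeps $u>0$, because
$u_t=-J>0$ at $u=0$. It must approach $x_U$, since otherwise
Eq.~(\ref{energy}) would confine it to a compact set and force it to end at a
further fixed point. As $(\ln h)_\psi\ge-d$, $h$ stays away from zero, so
$u\to1$ as $x\to x_U$.
\item The \emph{inward orbit} exists only for $m^2<0$. It has $x<x_*$ and, by
Eq.~(\ref{energy}), stays in a compact set. It keeps $u<0$ as long as $\phi>0$,
so it either crosses $\phi=0$ or converges to the origin.
\end{itemize}

For $\phi\neq0$ we now change variables so that the brane lies on a straight
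line. Let
\begin{equation}
u=-\frac{s\phi}{\sqrt{2dD}},\qquad \frac{\dd\tau}{\dd t}=\frac{(d-1)F}{D},\qquad
\hat b=b-\frac{s^2}{2d},\qquad \hat D=d-1+\hat bx .
\end{equation}
The brane condition is then $s=a$. Moreover $\phi_\tau=-s\phi$,
$1-u^2=\hat D/D$ and $(\ln h)_\tau=-s^2x/[2(d-1)F]$. Taking the logarithmic
derivative of the first of Eqs.~(\ref{energy}), we find
\begin{equation}
x_\tau=-2sx,\qquad s_\tau=2d\,\hat D\,L(x,s),\qquad
L=\ell+\frac bD-\frac{\hat b}{\hat D}-\frac{s}{2(d-1)F}. \label{xs}
\end{equation}
These equations are exact. On the lines $x=0$ and $s=a$ the function $L$
simplifies to
\begin{equation}
2d(d-1)L(0,s)=P(s)\equiv s^2-d\,s-\frac{m^2}{k^2},\qquad
L(x,a)=(\ln|UD|)_x . \label{lines}
\end{equation}

\subsection{The threshold for symmetry breaking}\label{sec:threshold}

Let $s_c=\min(a,d/2)$, which minimizes $P$ on $s\le a$, and define
\begin{equation}
\eps=P(s_c)=\frac{\mu_c^2-\mu^2}{k^2},\qquad
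\frac{\mu_c^2}{k^2}=
\begin{cases}
2d\,\xi\,(d-1+8d\xi), & \xi\ge-1/8,\\[2pt]
2d(d+1)|\xi|-d^2/4, & \xi\le-1/8 .
\end{cases} \label{muc}
\end{equation}
On the second branch $\eps=0$ is the BF bound. The polynomial $UD$ has only
real roots, so its logarithmic derivative is strictly decreasing between them.
This gives the first of the two inequalities
\begin{equation}
L_x(x,a)<0\quad\hbox{for all }\eps,\qquad\qquad
L_x(x,s_c)<0\quad\hbox{for }\eps\le0, \label{mono}
\end{equation}
which hold on $0\le x<x_U$. The second differs from the first only for
$\xi<-1/8$, and is proved in Appendix~\ref{app:mono}. We shall also write
\begin{equation}
s_\tau=P(s)-xN(x,s), \label{N}
\end{equation}
where $N$ is polynomial in $s$ and smooth in $x$ and $\mu^2$. Its value at
$x=0$, $s=s_c$, $\eps=0$ is $N_0=-2d(d-1)L_x(0,s_c)>0$. In particular, from
Eq.~(\ref{lines}),
\begin{equation}
N_0=\frac{\lambda}{k^2}+\frac{4d\,b^2}{d-1}\qquad(\xi\ge-1/8). \label{N0}
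\end{equation}

While $\phi>0$, the outward orbit has $s<0$ and the inward orbit has $s>0$. A
vacuum in which $\phi$ has no zero therefore lies on the outward orbit if
$\xi>0$, and on the inward orbit if $\xi<0$. In both cases $s/a>0$, so by
Eq.~(\ref{mono}) the quantity $aL(x(\tau),a)$ has a positive derivative. This
quantity has the sign of $(s/a)_\tau$ whenever $s=a$.

Suppose that $s/a$ starts below $1$ and reaches $1$. At the first contact
$aL\geq0$. Equality would give $(s/a)_{\tau\tau}>0$, which is impossible for a
contact from below. Hence $aL>0$ there and afterwards, and no second contact
can occur while $\phi>0$. In this situation there is a unique nodeless vacuum,
and on its brane
\begin{equation}
\gamma\equiv\frac{s_t}{a}=\frac{2d(d-1)^2F^2}{aD}\,L(x_0,a) \label{gamma}
\end{equation}
is positive. It remains to decide when the contact occurs.

\paragraph{The case $\xi>0$, $\eps>0$.}
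The outward orbit starts at $s=0$ if $m^2\le0$, and at the negative root $s_-$
of $P$ if $m^2>0$. Since $P(a)>0$, it starts with $s/a<1$. As $x\to x_U$ we have
$u\to1>\beta$, so it ends with $s/a=u/\beta>1$. The contact occurs.

\paragraph{The case $\xi>0$, $\eps\le0$.}
Here $m^2>0$, so there is no inward orbit. For $\eps<0$ the outward orbit starts
at $s_-<a$. For $\eps=0$ it starts at $(x,s)=(0,a)$, which is a saddle of
Eq.~(\ref{xs}) with eigenvalues $-2a$ and $2a-d$, and leaves it with slope
\begin{equation}
\frac{\dd s}{\dd x}=-\frac{N_0}{d-4a}<0 . \label{slope}
\end{equation}
In both cases $s/a>1$ initially. By Eqs.~(\ref{lines}) and (\ref{mono}),
$aL(x,a)>0$ for all $x>0$, so $s/a$ cannot descend to $1$.

\paragraph{The case $\xi<0$, $\eps>0$.}
Here $m^2<0$, and the inward orbit starts at $s=0$. If it never reached $s=a$,
then $\phi$ would never vanish and $x$ would tend to zero. Since $P\geq\eps$ on
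$[0,a]$, Eq.~(\ref{N}) would give $s_\tau>\eps/2$ at all late times. This is a
contradiction, so the contact occurs.

\paragraph{The case $\xi<0$, $\eps\le0$.}
Now $L(x,s_c)<0$ for all $x>0$. The line $s=s_c$ is thus a barrier, as in the
classical theory of travelling fronts \cite{KPP}. The inward orbit, if it exists,
obeys $0<s<s_c\le a$ forever. It reaches neither the brane line nor $\phi=0$.

\medskip
We have shown that \emph{vacua with $\phi\not\equiv0$ exist if and only if
$\mu^2<\mu_c^2$, and that exactly one of them is then nodeless.} Its profile is
strictly monotonic. It decreases away from the brane for $\xi>0$ and increases
for $\xi<0$.

\subsection{The stable vacuum}

In the symmetric vacuum the perturbation of $\phi$ decouples from that of the
metric \cite{FT,FP1}, and its spectrum is real. The decaying solution of squared
mass $-p^2$ is $r^{d/2}K_{\bar\nu}(pr)$, with $r=e^{ky}/k$ and
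$\bar\nu^2=d^2/4+m^2/k^2$. The matching condition is
\begin{equation}
\frac d2+\frac{qK'_{\bar\nu}(q)}{K_{\bar\nu}(q)}=a,\qquad q=\frac pk>0 .
\end{equation}
The left-hand side ranges over $(-\infty,d/2-\bar\nu)$ for $\bar\nu\geq0$, and
over all real numbers for imaginary $\bar\nu$. There is therefore a tachyon
exactly when $\eps>0$.

For a non-constant vacuum, Appendix~\ref{app:pert} shows that it is stable if $u$
has no zero and $\gamma>0$, and unstable if $u$ has a zero or $\gamma<0$. The
nodeless vacuum is thus stable. Any other broken vacuum lies on the inward
orbit, beyond the first zero of $\phi$. For $\xi<0$ the condition $s=a$ requires
$|\phi|$ to be decreasing again, so $u$ has vanished on the way. For $\xi>0$ we
have $x_0<x_*$, so that $L(x_0,a)=\ell+n\xi/F+b/D>0$ and $\gamma<0$. In both
cases the vacuum is unstable.

We conclude that \emph{for all $d\ge3$, $\xi\neq0$, $\lambda>0$ and $\mu^2$
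obeying Eq.~(\ref{H}) there is exactly one stable vacuum. It is the symmetric
one for $\mu^2\geq\mu_c^2$ and the nodeless broken one for $\mu^2<\mu_c^2$.}

\subsection{The vev on the brane}\label{sec:vev}

We now let $\eps\to0^+$ in the stable vacuum at fixed $\xi$, $\lambda$ and $k$,
with Eq.~(\ref{H}) holding at $\eps=0$. In terms of $w=s-s_c$ and
$\nu=d/2-s_c\geq0$, the flow is
\begin{equation}
x_\tau=-2(s_c+w)x,\qquad w_\tau=\eps-2\nu w+w^2-xN . \label{w}
\end{equation}
Below, $c$ and $C$ denote positive constants independent of $\eps$, and $\simeq$
means that the ratio of the two sides tends to one.

For $\xi>0$ the orbit is the unstable manifold of the hyperbolic saddle
$(0,s_-)$, which depends smoothly on $\eps$. By Eq.~(\ref{slope}) it is
$w=\eps/(2\nu)-N_0x/(d-4a)+O(x^2+\eps^2)$. It meets the brane line $w=0$ at
\begin{equation}
x_0\simeq\frac{d-4a}{d-2a}\,\frac{\eps}{N_0}. \label{mf}
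\end{equation}

For $\xi<0$ the orbit starts at a finite value $x_*$, so no expansion in the
field is valid along all of it. At $\eps=0$ it has $w<0$ forever and $x\to0$.
Since $P>0$ on $[0,s_c)$, it also has $w\to0$. Choose $\delta<s_c/2$ such that
$N>N_0/2$ for $x\le\delta$, $|w|\le\delta$ and small $\eps$. Then choose
$x_1\le\delta$ so small that $x_1N<\delta^2$ in this region and that the
$\eps=0$ orbit has $-\delta<w<0$ at $x=x_1$.

For each $\eps$ we put $\tau=0$ at $x=x_1$, write $w_1=w(0)$, and let $\tau_0$ be
the position of the brane. The orbit depends continuously on $\eps$. Hence
$w_1$ tends to a limit in $(-\delta,0)$, and $\tau_0\to\infty$. Since $w_\tau>0$
at $w=-\delta$, we have on $[0,\tau_0]$
\begin{equation}
w>-\delta,\qquad x=x_1e^{-2s_c\tau}I^2\le x_1e^{-s_c\tau},\qquad
I\equiv\exp\Big(-\int_0^\tau w\,\dd\tau'\Big). \label{I}
\end{equation}

\paragraph{The range $-1/8<\xi<0$.}
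Here $s_c=a$, $\nu>0$, and $w\le0$ up to the brane. From Eq.~(\ref{w}),
$|w|_\tau\le-2\nu|w|+Cx$, so $|w|\le Ce^{-c\tau}$ uniformly in $\eps$. It follows
that $1\le I\le C$, and that $I\to I_\infty$ and $N\to N_0$ when $\eps\to0$ and
$\tau\to\infty$ with $\tau\le\tau_0$. Equation (\ref{w}) also gives
$(e^{2\nu\tau}Iw)_\tau=e^{2\nu\tau}I(\eps-xN)$. Integrating up to the brane,
\begin{equation}
\eps\int_0^{\tau_0}e^{2\nu\tau}I\,\dd\tau
=|w_1|+x_1\int_0^{\tau_0}e^{2(\nu-a)\tau}I^3N\,\dd\tau .
\end{equation}
The left-hand side is $\simeq\eps I_\infty e^{2\nu\tau_0}/(2\nu)$, and
$x_0\simeq x_1I_\infty^2e^{-2a\tau_0}$. The right-hand side depends on the sign of
$\nu-a=d(1+16\xi)/2$.
\begin{itemize}
\item For $\nu>a$ it is $\simeq x_1I_\infty^3N_0e^{2(\nu-a)\tau_0}/[2(\nu-a)]$,
and Eq.~(\ref{mf}) follows again.
\item For $\nu=a$ it is $\simeq x_1I_\infty^3N_0\tau_0$. Then
$x_0\simeq\eps/(2a\tau_0N_0)$, with $2a\tau_0\simeq\ln(1/\eps)$.
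\item For $\nu<a$ it tends to a positive constant by dominated convergence. Then
$e^{-2\nu\tau_0}\simeq C\eps$, and $x_0$ scales as $\eps^{a/\nu}$.
\end{itemize}

\paragraph{The range $\xi\le-1/8$.}
Here $s_c=d/2$, $\nu=0$, and the brane is at $w=w_b\equiv a-d/2\ge0$. With
$\omega=\sqrt\eps$, Eq.~(\ref{w}) becomes $I_{\tau\tau}+\omega^2I=xNI$. Variation
of constants gives $I=C_1\cos\omega\tau+C_2\,\omega^{-1}\sin\omega\tau$, where
\begin{equation}
(C_1)_\tau=-xNI\,\frac{\sin\omega\tau}{\omega},\qquad
(C_2)_\tau=xNI\cos\omega\tau,\qquad C_1(0)=1,\quad C_2(0)=|w_1| .
\end{equation}
By Eq.~(\ref{I}), both derivatives are bounded by
$C(1+\tau)^2e^{-c\tau}(|C_1|+|C_2|)$. Gronwall's inequality bounds $C_1$ and
$C_2$. By dominated convergence they then approach the corresponding functions of
the $\eps=0$ orbit, uniformly on $[0,\tau_0]$. On that orbit both have limits at
infinity, and $C_2$ increases because $N>0$. Hence $C_2\geq c$ for small $\eps$,
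and we can write
\begin{equation}
I=\frac{\sqrt{C_2^2+\omega^2C_1^2}}{\omega}\,\sin\Theta,\qquad
w=-\omega\cot\Theta,\qquad
\Theta=\omega\tau+\arctan\frac{\omega C_1}{C_2}.
\end{equation}
Since $I>0$, the phase $\Theta$ stays in $(0,\pi)$. For $w_b>0$ the brane is at
$\Theta=\pi-\arctan(\omega/w_b)$. Then $\tau_0-\pi/\omega$ has a finite limit and
$I(\tau_0)$ a positive one. For $w_b=0$ the brane is at $\Theta=\pi/2$, and the
same holds for $\tau_0-\pi/(2\omega)$ and $\omega I(\tau_0)$.

\medskip
Collecting all cases, we obtain the critical law for the field on the brane,
\begin{equation}
\phi(0)^2\simeq
\begin{cases}
\dfrac{1+16\xi}{1+8\xi}\,\dfrac{\eps}{N_0}, & \xi>-1/16,\\[10pt]
\dfrac{\eps}{N_0\ln(1/\eps)}, & \xi=-1/16,\\[10pt]
C\,\eps^{\,8|\xi|/(1-8|\xi|)}, & -1/8<\xi<-1/16,\\[4pt]
C\,\eps^{-1}\exp\big[-\pi d/(2\sqrt\eps)\big], & \xi=-1/8,\\[4pt]
C\exp\big[-\pi d/\sqrt\eps\,\big], & \xi<-1/8 .
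\end{cases} \label{law}
\end{equation}
\emph{The transition is continuous for every $\xi$}, and the two values of $\xi$
at which its character changes do not depend on the dimension.

\subsection{The vev compared with the Planck mass}

We now take $d=4$ and $A(0)=0$. The coefficient of the four-dimensional Ricci
scalar and the square of the canonically normalized four-dimensional vev are
\begin{equation}
M_{Pl(4)}^2=2\int_0^\infty Fe^{2A}\dd y,\qquad
v^2=2\int_0^\infty\phi^2e^{2A}\dd y .
\end{equation}
For a scalar multiplet $v$ is the decay constant of the Goldstone bosons, so it
is the quantity to be compared with $246$ GeV.

The measure is $Fe^{2A}|\dd y|=e^{2t}\dd t/h$. By Eq.~(\ref{energy}), $12h^2$ lies
between $|\V(x_0)|$ and $|\V(x_*)|$, which have finite non-zero limits as
$\eps\to0$. Hence $M_{Pl(4)}^2\asymp1/(\kappa^2k)$, where $\asymp$ means that the
ratio stays between two positive constants. Moreover, $v^2/M_{Pl(4)}^2$ is the
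average of $x/F$ in this measure.

For $\xi>0$ we have $x\le x_0$ and $(\ln x)_t$ is bounded, so the average is
$\asymp x_0$. For $\xi<0$ we have $\dd t/\dd\tau=1+O(x)$, so $t-\tau$ varies by a
bounded amount on $[0,\tau_0]$, while $x_1\le x\le x_*$ for $\tau<0$. Therefore
\begin{equation}
\frac{v^2}{M_{Pl(4)}^2}\asymp
e^{-2\tau_0}\Big[1+\int_0^{\tau_0}e^{2(1-s_c)\tau}I^2\,\dd\tau\Big].
\end{equation}
We found above that $1\le I\le C$ for $s_c<2$, and that $I\le C(1+\tau)$ for
$s_c=2$. The right-hand side is thus $\asymp x_0$ for $s_c<1$, $\asymp\tau_0x_0$
for $s_c=1$, and $\asymp e^{-2\tau_0}$ for $s_c>1$. It follows that
\begin{equation}
\frac{v}{M_{Pl(4)}}\asymp
\begin{cases}
\eps^{1/2}, & \xi\geq-1/16,\\
\eps^{1/(4+32\xi)}, & -1/8<\xi<-1/16,\\
\exp\big[-\pi/(2\sqrt\eps)\big], & \xi=-1/8,\\
\exp\big[-\pi/\sqrt\eps\,\big], & \xi<-1/8 .
\end{cases} \label{hier}
\end{equation}

For $\xi<-1/8$ the critical value $\mu_c^2=(40|\xi|-4)k^2$ exceeds $k^2$. Near it
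the bare potential has its only minimum at $\phi=0$, so the breaking is due
entirely to the non-minimal coupling. As an illustration, we set to one the
prefactors in Eq.~(\ref{hier}), which depend on $\xi$ and $\lambda/(\kappa k)^2$.
A ratio $v/M_{Pl(4)}=10^{-16}$ then requires $\eps\approx10^{-32}$ in the
mean-field range, but only $\eps\approx7\times10^{-3}$ for $\xi<-1/8$.

\section{Discussion}

We have determined when a non-minimally coupled bulk scalar condenses around a
single flat brane, shown that the stable vacuum is unique, and derived its
critical behaviour. The vev can lie arbitrarily far below the Planck scale. For
$\xi\le-1/8$ it is exponentially small near the threshold, without a second
brane, a brane potential or higher-curvature terms.

The first line of Eq.~(\ref{law}) can be compared with Ref.~\cite{BC}. Setting
$d=4$, restoring $\kappa$ and using the threshold tension $\sigma_c=6k/\kappa^2$,
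it reads
\begin{equation}
\phi(0)^2\simeq\frac{1+16\xi}{1+8\xi}\;
\frac{\frac29\,\xi(3+32\xi)\,\sigma_c^2\kappa^4-\mu^2}
{\lambda+\frac4{27}\,\xi^2(3+32\xi)^2\,\sigma_c^2\kappa^6}.
\end{equation}
This confirms the form of the tension-induced mass and quartic terms estimated
there, and fixes their coefficients. The Planckian vev of Ref.~\cite{BC} is the
ratio of these two terms alone, but they cannot support a vacuum by themselves.
For $\mu=\lambda=0$ and $\xi>0$, the reduction to Eq.~(\ref{xs}) holds with
$x_U=\infty$, and the only orbit is the outward one from the origin. It starts
with $s/a<1$, and $aL(x,a)=ab/D<0$ prevents it from reaching the brane line.

For $\xi>0$ and $-2d(d+1)\xi k^2\le\mu^2<\mu_c^2$, a range which includes $\mu=0$,
the stable vacuum has $\phi\neq0$ on the brane and $\phi\to0$ in the bulk. This
proves the existence and stability of the configuration proposed in
Ref.~\cite{FP1}, whose coupling is $-2\xi$ in our notation. Along this orbit
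$(\ln[hF^{d/(d-1)}])_t=d\,u(\beta-u)>0$, so Eq.~(\ref{matchE}) gives
$\sigma>2(d-1)k$. Regularity thus selects a single tension, larger than the
Randall--Sundrum value. This explains why the solution was not seen at the
tensions prescribed in Ref.~\cite{FP2}.

The results carry over to an ungauged complex field or $O(N)$ multiplet. The
currents $e^{dA}(\phi_i\phi_j'-\phi_j\phi_i')$ are constant in $y$ and vanish on
the brane, so the background points in a fixed direction. In the nodeless vacuum
the angular modes obey
$(e^{dA}\phi^2\vartheta')'=p^2e^{(d-2)A}\phi^2\vartheta$ with $\vartheta'(0)=0$,
and contain no tachyon.

Our analysis is classical, and stability refers to linear modes. We have not
classified curved branes, singular bulks or couplings which violate
Eq.~(\ref{H}). The tension must still be tuned for the brane to be flat, and the
electroweak hierarchy still needs $\mu^2$ within about $10^{-2}k^2$ of
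$\mu_c^2$. Finally, the hierarchical vacua have their condensate mostly deep in
the bulk, and their spectrum contains the gapless continuum usual for a single
brane. Whether a realistic gauge and fermion sector can be built on them is a
separate question.

\appendix
\section{Monotonicity at the Breitenlohner--Freedman Bound}\label{app:mono}

Here we prove that $L_x(x,d/2)<0$ on $[0,x_U)$ for $\xi<-1/8$ and
$\mu^2\geq\mu_c^2$. Define
\begin{equation}
\theta=\frac1{8|\xi|}\in(0,1),\qquad x_F=\frac1{|\xi|}>x_U,\qquad
\alpha=\frac{2\theta d-d-1}{d-1}.
\end{equation}
At $s=d/2$ we have $L=U_x/U+b/D-\hat b/\hat D+\alpha\xi/F$ and
$\hat b=|\xi|\,[d(\theta^{-1}-\theta)-(d-1)]$. Since both roots of $U$ are real,
\begin{equation}
L_x\le-\frac1{(x_U-x)^2}-\frac{b^2}{D^2}+\frac{\hat b^2}{\hat D^2}
-\frac{\alpha}{(x_F-x)^2}. \label{Lx}
\end{equation}
From $(d-1)\xi<\hat b<b$ it follows that $\hat D>0$ and
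$-1/(x_F-x)<\hat b/\hat D<b/D$. The sum of the first three terms in
Eq.~(\ref{Lx}) is therefore negative, which settles the case $\alpha\ge0$.

If $\alpha<0$, then $\theta<(d+1)/(2d)$ and
\begin{equation}
d(\theta^{-1}-\theta)>\frac{(3d+1)(d-1)}{2(d+1)}>d-1 .
\end{equation}
Thus $\hat b>0$, and the two middle terms have a negative sum. Furthermore,
$\mu^2\ge\mu_c^2=2d|\xi|(d+1-\theta d)k^2$, and $U(x_U)=0$ implies
$\mu^2x_U\le2d(d-1)k^2$. Hence
\begin{equation}
\Big(\frac{x_F-x}{x_U-x}\Big)^2>\frac{x_F}{x_U}
\geq\frac{d+1-\theta d}{d-1}>-\alpha ,
\end{equation}
so the first and last terms also have a negative sum.

\section{Perturbations of Geometry and Matter}\label{app:pert}

Here we derive the stability criterion for non-constant vacua. It is the
single-brane counterpart of the two-brane criterion of Ref.~\cite{LS}, and we use
the longitudinal gauge of Refs.~\cite{LS,CGK}. We work in the Einstein frame with
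$B=0$ on the brane, and consider modes of squared mass $-p^2$ with
${\rm Re}\,p>0$. Vector modes are then pure gauge. Tensor modes obey
$\partial_\rho(e^{dB}\dot H)=p^2e^{(d-2)B}H$ with $\dot H=0$ on the brane.
Multiplying by $\bar H$ and integrating shows that no decaying solution exists.

In the scalar sector, the traceless parts of the Einstein equations and of the
matching conditions allow us to take
\begin{equation}
\dd\tilde s^2=e^{2B}(1+2\Psi)\,\dd s^2_{\rm flat}+[1-2(d-2)\Psi]\,\dd\rho^2,
\end{equation}
with the brane undisplaced. The normal derivative of $\psi$ is perturbed by
$\delta\psi_n=\delta\dot\psi+(d-2)\dot\psi\Psi$. The Codazzi and Gauss equations
give
\begin{equation}
\dot\Psi-(d-2)h\Psi=-d\,\dot\psi\,\delta\psi,\qquad
d\,(\dot\psi\,\delta\psi_n-\ddot\psi\,\delta\psi)=-p^2e^{-2B}\Psi , \label{pert}
\end{equation}
and the other bulk equations follow from the Bianchi identities. The perturbation
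of the first condition in Eq.~(\ref{matchE}) coincides with the Codazzi equation.
That of the second gives
$\dot\psi\,\delta\psi_n-\ddot\psi\,\delta\psi=h\,(u-\beta)_\psi\,\dot\psi\,\delta\psi$,
with the derivative taken along the orbit. On the brane
$(u-\beta)_\psi=s_t/a=\gamma$.

We introduce the coordinate $r=\int e^{-B}\dd\rho$, with $r=0$ on the brane, and
\begin{equation}
z=e^{(d-1)B/2}u,\qquad \chi=e^{(d-1)B/2}(u\Psi-\delta\psi),\qquad
\Pi=\frac{e^{(d-2)B}\Psi}{d\,h}.
\end{equation}
Equations (\ref{pert}) and the brane condition become
\begin{gather}
\Pi_r=-z\chi,\qquad z\chi_r-z_r\chi=-p^2\Pi, \label{sys}\\
E(p)\equiv\big[p^2\Pi+\gamma hz\,(\chi-d\,hz\Pi)\big]_{r=0}=0 . \label{E}
\end{gather}
Hence $-\chi_{rr}+W\chi=-p^2\chi$, where by Eq.~(\ref{flow})
\begin{equation}
W=\frac{z_{rr}}z=h^2e^{2B}\Big[\frac{d^2-1}4-\frac{d(d-1)}2u^2
-(1-u^2)\big(J_\psi+2(d\,u+J)^2\big)\Big].
\end{equation}
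This potential is smooth at the zeros of $u$ and is $O(r^{-2})$ at infinity. For
each $p$ there is one decaying solution up to normalization. It decays
exponentially and has $\Pi=\int_r^\infty z\chi\,\dd r'$. For large $r$, $z$ has no
zeros, so $z_r/z$ is a global solution of a Riccati equation with bounded
potential and is itself bounded. No boundary terms at infinity therefore arise
below. From $\dot h=d\,h^2u^2$ and an integration by parts we also have
\begin{equation}
d\,h(0)\int_0^\infty z^2\dd r=1-(d-2)\,h(0)\int e^{(d-2)B}\dd\rho<1 . \label{sum}
\end{equation}
In what follows, quantities outside integrals are evaluated on the brane unless
stated otherwise.

\paragraph{Stability.}
Let $u$ have no zero and $\gamma>0$. The function $\zeta=\chi/z$ obeys
$(z^2\zeta_r)_r=p^2z^2\zeta$ for all $r$. Multiplying by $\bar\zeta$, integrating
and using Eq.~(\ref{E}), we find
\begin{equation}
\int z^2|\zeta_r|^2\dd r+\frac{|p|^4|\Pi|^2}{\gamma hz^2}
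+p^2\Big[\int|\chi|^2\dd r-d\,h|\Pi|^2\Big]=0 .
\end{equation}
The bracket is positive by the Cauchy--Schwarz inequality and Eq.~(\ref{sum}).
Thus $p^2$ is real and non-positive, contrary to ${\rm Re}\,p>0$.

\paragraph{Instability.}
Take $p$ real, and choose $r_1\ge0$ beyond all zeros of $z$. At any $r\geq r_1$ we
have $z^2\zeta\zeta_r=-\int_r^\infty z^2(\zeta_r^2+p^2\zeta^2)\,\dd r'<0$. With the
normalization $\zeta(r_1)=1$, it follows that $0<\zeta\le1$ and
$|z^2\zeta_r|\le p^2\int z^2\dd r$ there. Hence $\chi\to z$ pointwise as $p\to0$,
and
\begin{equation}
\Pi\to\int z^2\dd r>0,\qquad
E\to\gamma hz^2\Big(1-d\,h\int z^2\dd r\Big).
\end{equation}
By Eq.~(\ref{sum}), the limit of $E$ has the sign of $\gamma$.

Suppose first that $u$ has no zero and $\gamma<0$, and take $r_1=0$. As
$p\to\infty$, $\Pi$ stays bounded, while $p^2\Pi=-z^2\zeta_r\to+\infty$ because $W$
is bounded. Then $E$ changes sign, and there is a tachyon.

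Suppose next that $u$ has a zero, which is necessarily simple. Then $z$ is a
square-integrable eigenfunction of $-\partial_r^2+W$ with the boundary condition
$z\chi_r=z_r\chi$. It has eigenvalue zero and changes sign, so this operator also
has a negative eigenvalue. By Eq.~(\ref{sys}), $\Pi$ vanishes at the corresponding
$p$. Let $p_1$ be the smallest positive zero of $\Pi$, and write
$\partial=\partial/\partial(p^2)$. Integrating the identity
$(\chi\,\partial\chi_r-\chi_r\,\partial\chi)_r=\chi^2$ at $p=p_1$ gives
\begin{equation}
\frac{\chi}{z}\,\partial(p^2\Pi)=\int\chi^2\dd r>0 .
\end{equation}
At a first zero $\partial(p^2\Pi)\le0$, so $z\chi<0$. Therefore
$E(p_1)=\gamma hz\chi$ vanishes if $\gamma=0$, and otherwise has the sign opposite
to that of $\gamma$. In either case $E$ has a zero in $(0,p_1]$, and there is a
tachyon.

\end{document}
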